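\documentclass[11pt, leqno]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Gal}{Gal}
\newcommand{\mA}{{\mathbb A}}
\newcommand{\mF}{{\mathbb F}}
\newcommand{\mG}{{\mathbb G}}
\newcommand{\mP}{{\mathbb P}}
\newcommand{\mZ}{{\mathbb Z}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fa}{{\mathfrak a}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rk}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Big actions and Lang torsors]{Big actions on curves and Lang torsors over the affine line}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $k$ be an algebraically closed field of characteristic $p>0$. We compare two families of curves over $k$ on which a finite $p$-group acts. The first is singled out by an inequality, the second is given by equations.

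A {\it big action} is a pair $(X,G)$, where $X$ is a smooth connected projective curve of genus $g\geq 2$ and $G$ is a $p$-group of automorphisms of $X$ such that
\begin{equation*}
|G|>\frac{2p}{p-1}\,g\ .
\end{equation*}
This notion is due to Lehr and Matignon and goes back to the work of Nakajima \cite{N}. For a big action, $X/G$ is a projective line, and $X\to X/G$ is totally ramified at one point and \'etale elsewhere, cf. \cite{LM} and \cite{CO}, Ch.~6. The second ramification group $G_2$ at this point (lower numbering) is the commutator subgroup of $G$, cf. \cite{MR}.

For the second family, let $\fg$ be a finite-dimensional Lie algebra over $\mF_p$ which is nilpotent of class $<p$. The Campbell-Hausdorff formula defines a unipotent group $U$ over $\mF_p$, with $U(R)=\exp(\fg\otimes R)$ for every $\mF_p$-algebra $R$. Put $G=U(\mF_p)=\exp(\fg)$. By the Lazard correspondence, the groups $G$ so obtained are precisely the finite groups of class $<p$ which are killed by $p$, cf. \cite{La}, \cite{K}. Let $F$ be the Frobenius of $U$, resp. of $\fg\otimes R$. For $D\in\fg\otimes k$ we set
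\begin{equation*}
Y_D=\{(x,y)\in\mA^1\times U\mid F(y)=y\exp(xD)\}\ .
\end{equation*}
This is an \'etale $G$-torsor over $\mA^1$, with $G$ acting by left translation, cf. \cite{L}. If $D\neq 0$, then $y$ determines $x$, and we regard $Y_D$ as a subvariety of $U$. It is the inverse image of a line under the Lang map. We call $D$ {\it generating} if the coordinates of its image in $(\fg/[\fg,\fg])\otimes k$, with respect to an $\mF_p$-basis, are linearly independent over $\mF_p$. Such elements always exist. If $D$ is generating, then $Y_D$ is connected, and we denote its smooth compactification by $X_D$.

The standard big actions are the curves $w^p-w=vR(v)$, with $R$ an additive polynomial, on which an extraspecial group acts. In the problem list \cite{CO}, Ch.~6, Lehr and Matignon asked whether big actions can be classified, and in particular which groups occur as $G_2$. Matignon and Rocher \cite{MR} showed that a cyclic $G_2$ has order $p$ and that $G_2$ is abelian if its order is at most $p^3$. They also obtained abelian groups $G_2$ of large exponent from ray class fields. Rocher gave a structure theorem for elementary abelian $G_2$, and a classification under the condition $|G|/g^2\geq 4/(p^2-1)^2$, which forces $|G_2|\leq p^3$, cf. \cite{R1}, \cite{R2}. Chr\'etien and Matignon \cite{CM} found for each odd $p$ an example where $G_2$ is not abelian.

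We solve the classification problem for all groups of nilpotency class $<p$. To state the result we need some notation. For a sequence $m=(m_1,m_2,\ldots)$ of integers $\geq 0$, almost all zero, put
\begin{equation*}
D_m=\cdots\ad(F^{-2}D)^{m_2}\ad(F^{-1}D)^{m_1}(D)\ ,\qquad \wt(m)=\sum\nolimits_j m_jp^{-j}\ .
\end{equation*}
For $u>0$, let $\fg_D(u)$ be the smallest ideal $\fa$ of $\fg$ such that $\fa\otimes k$ contains all $D_m$ with $\wt(m)\geq u$.

\begin{thm}\label{Main}
{\rm (i)} Let $\fg$ be non-abelian of class $<p$, let $G=\exp(\fg)$, and let $D$ be generating. Then $(X_D,G)$ is a big action, and the genus of $X_D$ is given by
$$2g=|G|\int_0^1\Big(1-\frac{1}{|\fg_D(u)|}\Big)\,du\ .$$

\noindent{\rm (ii)} Every big action whose group has class $<p$ is isomorphic to one of these.

\noindent{\rm (iii)} Two such pairs $(X_D,\exp(\fg))$ and $(X_{D'},\exp(\fg'))$ are isomorphic if and only if $D'=\lambda\,\phi(\Ad(b)D)$ for a Lie algebra isomorphism $\phi:\fg\to\fg'$, a scalar $\lambda\in k^\times$ and a point $b\in Y_D(k)$.

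In particular, a finite $p$-group of class $<p$ admits a big action if and only if it is non-abelian of exponent $p$.
\end{thm}

A $p$-group whose commutator subgroup has order $p^n$ has class at most $n+1$. The theorem therefore lists all big actions with $|G_2|<p^{p-1}$. For groups of order $p^n$ it answers the question about $G_2$ as soon as $p\geq n+2$.

\begin{coro}\label{Cor}
Let $H$ be a group of order $p^n$, where $1\leq n\leq p-2$. Then $H$ is the group $G_2$ of a big action if and only if $H$ is the commutator subgroup of a finite group of exponent $p$.
\end{coro}

For instance, when $p\geq 7$ the smallest non-abelian $G_2$ has order $p^4$, cf. Remark \ref{smallest}.

The proof rests on two statements about the highest ramification break $\nu$ at infinity, in the upper numbering. The first computes it for the curves $Y_D$.

\begin{prop}\label{Break}
Let $\fg$ be of class $c<p$ and let $D\neq 0$. Then
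$$\nu(Y_D)=1+\max\{\wt(m)\mid D_m\neq 0\}\leq 1+\frac{c-1}{p}\ .$$
\end{prop}

Over a local field with finite residue field, this formula is a special case of Abrashkin's description of the ramification filtration modulo $p$-th commutators \cite{A}. For class two, Gundlach and Seguin \cite{GS} have derived from Abrashkin's theory explicit conditions for the highest break to be small, in order to count extensions. We give a direct proof, based on the interpretation of ramification breaks through the splitting of a cover over small discs, cf. Abbes and Saito \cite{AS}. This argument applies also to groups of class $\geq p$, and we will use it for them.

The second statement is a converse. It applies to big actions, because these have $\nu<2$.

\begin{prop}\label{Converse}
Let $G$ be a finite $p$-group of class $<p$ and let $Y$ be a connected \'etale $G$-torsor over $\mA^1$ with $\nu(Y)<2$. Then $G$ is killed by $p$, so that $G=\exp(\fg)$, and $Y\simeq Y_D$ for some $D\in\fg\otimes k$.
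\end{prop}

We do not obtain a classification when the class is $\geq p$. In particular, Theorem \ref{Main} is empty for $p=2$. The following examples show that the bound on the class cannot be relaxed, and that beyond it there is no restriction on the subgroups of $G_2$.

\begin{prop}\label{Large}
Let $p$ be any prime, let $q\geq 5$ be a power of $p$ and let $N\geq 2$. Let $G$ be the group of upper unitriangular matrices of size $N+1$ with entries in the ring $M_2(\mF_q)$. Then $G$ admits a big action with $|G|>(q-1)g$.

Hence there are big actions of class $p$ and exponent $p^2$, and every finite $p$-group is a subgroup of the group $G_2$ of some big action. In particular, the derived length of $G_2$ is unbounded in every characteristic $p>0$.
\end{prop}

Inverse images under the Lang map are a classical source of varieties with a large group of automorphisms, cf. Deligne and Lusztig \cite{DL}. Nori \cite{No} used them to construct \'etale covers of the affine line.

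The ramification criterion is established in \S 2, and Proposition \ref{Break} is deduced from it in \S 3. In \S 4 we prove Proposition \ref{Converse} and Theorem \ref{Main}. The examples of Proposition \ref{Large} are constructed in \S 5.

\section{A ramification criterion}

Let $x$ be the coordinate on $\mA^1$ and let $K=k((1/x))$. Let $\Pi$ be the \'etale fundamental group of $\mA^1$. An \'etale torsor $Y$ over $\mA^1$ under a finite $p$-group $G$, together with a point above the base point, corresponds to a homomorphism $\rho:\Pi\to G$. We write $\nu(Y)=\nu(\rho)$ for the highest upper break of the resulting Galois extension of $K$, with $\nu=0$ if this extension is trivial. The upper numbering is compatible with quotients, cf. \cite{S}, IV, \S 3. Hence $\nu$ does not increase when $\rho$ is composed with a homomorphism, and $\nu(\rho_1\times\rho_2)=\max(\nu(\rho_1),\nu(\rho_2))$.

Suppose that $Y$ is connected and $G\neq 1$, and let $g$ be the genus of the smooth compactification $X$ of $Y$. Every proper subgroup of $G$ lies in a normal subgroup of index $p$, and $\mP^1$ is simply connected. Hence $X\to\mP^1$ is totally ramified at infinity, and $G^u=G$ for $u\leq 1$. The different exponent at infinity is $|G|\int_{-1}^\infty(1-|G^u|^{-1})\,du$. The Hurwitz formula becomes
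\begin{equation}\label{genus}
2g=|G|\int_1^{\nu(Y)}\Big(1-\frac{1}{|G^u|}\Big)\,du\ .
\end{equation}

\begin{lemma}\label{bigness}
Let $Y$ be connected and $G\neq 1$.

\noindent{\rm (i)} If $G$ is abelian and $\nu(Y)<2$, then $G$ is killed by $p$ and $g=0$.

\noindent{\rm (ii)} If $(X,G)$ is a big action, then $\nu(Y)<2$ and $G$ is non-abelian.

\noindent{\rm (iii)} If $G$ is non-abelian of order $>24$ and $\nu(Y)\leq 2-1/p$, then $(X,G)$ is a big action.
\end{lemma}

\begin{proof}
In case (i) the only break is $1$, by the Hasse-Arf theorem. Hence $G=G_1/G_2$ is elementary abelian, and $g=0$ by (\ref{genus}). The integrand in (\ref{genus}) is at least $1-1/p$. If $2g/|G|<1-1/p$, it follows that $\nu(Y)<2$. Together with (i) this gives (ii).

In case (iii), the group $G$ fixes a point of $X$. A $p$-group fixing a point of $\mP^1$ is abelian, and the stabilizer of a point on a curve of genus one has order at most $24$. Therefore $g\geq 2$. As the integrand in (\ref{genus}) is less than $1$, we get $2g/|G|<\nu(Y)-1\leq 1-1/p$.
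\end{proof}

Let $\Omega$ be the completion of an algebraic closure of $K$. Its absolute value is trivial on $k$, and $|x|>1$. Let $\Omega\langle z\rangle$ be the Tate algebra, with the Gauss norm. We fix a rational number $s>0$ and an element $h\in\Omega$ with
$$|h|=|x|^{1-s}\ .$$
Then $x\mapsto x+hz$ defines an isometric homomorphism of $k$-algebras $\delta_0:K\to\Omega\langle z\rangle$. The next lemma is a form of the criterion of \cite{AS}. We include the proof.

\begin{lemma}\label{disc}
Let $L\subset\Omega$ be a Galois extension of $K$ of $p$-power degree, with highest upper break $\nu$. Then $\nu<s$ if and only if $\delta_0$ extends to a ring homomorphism $\delta:L\to\Omega\langle z\rangle$.
\end{lemma}

\begin{proof}
We may assume $L\neq K$. Write $L=k((\pi))$ and $t=1/x=T(\pi)$, with $T\in k[[S]]$. By the Weierstrass preparation theorem, $T(S)-t$ is the product of $\prod_{\sigma}(S-\sigma\pi)$ and a unit of $\mathcal O_L[[S]]$, where $\sigma$ runs over $\Gal(L/K)$. Let $B(a,r)$ denote the closed disc with center $a$ and radius $r$. For $r=|\pi|^{1+u}$ with $u>0$ rational, $T$ therefore maps $B(\pi,r)$ onto the closed disc with center $t$ and radius
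$$\prod\nolimits_\sigma\max(r,|\sigma\pi-\pi|)=|t|^{1+\varphi(u)}\ .$$
Here $\varphi$ is the Herbrand function, cf. \cite{S}, IV, \S 3, Lemma 3. The degree of this map is the number of conjugates of $\pi$ in $B(\pi,r)$. It is equal to $1$ if and only if $u$ exceeds the highest lower break, i.e., $\varphi(u)>\nu$. On the other hand, $z\mapsto 1/(x+hz)$ is an isomorphism of the closed unit disc with $B(t,|t|^{1+s})$.

If $s>\nu$, we may thus invert $T$ and find $w\in\Omega\langle z\rangle$ with $|w-\pi|<|\pi|$ and $T(w)=1/(x+hz)$. Then $\pi\mapsto w$ defines $\delta$.

Conversely, let $\delta$ be given. It is continuous, since $L$ is finite-dimensional over $K$. Hence $w=\delta(\pi)$ satisfies $|w|<1$ and $T(w)=1/(x+hz)$. So $w(0)$ is a conjugate of $\pi$, and after composing $\delta$ with an automorphism of $L$ we may assume $w(0)=\pi$. The image of the closed unit disc under $w$ is a disc $B(\pi,r)$, and $T$ maps it bijectively to $B(t,|t|^{1+s})$. This disc contains no other conjugate of $\pi$, whence $s>\nu$.
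\end{proof}

Now let $U$ be a unipotent group over $\mF_p$ whose underlying variety is an affine space, with the neutral element as origin. Let $q$ be a power of $p$, and let $F$ be the endomorphism of $U$ which raises the coordinates to the $q$-th power. For a point $\eta$ of $U$ with values in $\Omega\langle z\rangle$, let $\|\eta\|$ be the maximum of the norms of its coordinates. Let $e:\mG_a\to U$ be a homomorphism defined over $k$, and let $Y$ be the $U(\mF_q)$-torsor over $\mA^1$ given by
$$F(y)=y\,e(x)\ .$$
We fix a solution $y\in U(\Omega)$ of this equation.

\begin{lemma}\label{criterion}
Put $\eta=y\,e(hz)\,y^{-1}\in U(\Omega\langle z\rangle)$. Then $\nu(Y)<s$ if and only if the equation $F(\xi)=\xi\eta$ has a solution $\xi\in U(\Omega\langle z\rangle)$. A solution exists for every $\eta\in U(\Omega\langle z\rangle)$ with $\|\eta\|<1$.
\end{lemma}

\begin{proof}
The algebra of functions on $Y\times_{\mA^1}{\rm Spec}\,K$ is a product of copies of $L=K(y)$, and $\Omega\langle z\rangle$ is a domain. By Lemma \ref{disc}, we have $\nu(Y)<s$ if and only if there is $y'\in U(\Omega\langle z\rangle)$ with $F(y')=y'e(x+hz)$. Write $y'=\xi y$. Then
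$$F(y')=F(\xi)\,y\,e(x)\ ,\qquad y'e(x+hz)=\xi\,y\,e(hz)\,e(x)=\xi\eta\,y\,e(x)\ .$$
This proves the first assertion. The group law of $U$ has coefficients in $\mF_p$, and $\|F^n(\eta)\|=\|\eta\|^{q^n}$. If $\|\eta\|<1$, the products $F^n(\eta)^{-1}\cdots F(\eta)^{-1}\eta^{-1}$ therefore converge, and their limit is a solution.
\end{proof}

\section{Proof of Proposition \ref{Break}}

We apply Lemma \ref{criterion} to the group $U$ attached to $\fg$, with $q=p$ and $e(x)=\exp(xD)$. The coordinates are taken with respect to an $\mF_p$-basis of $\fg$. The resulting norm $\|\ \|$ on $\fg\otimes\Omega$ is independent of the basis. We have
\begin{equation}\label{eta}
\eta=\exp\big(hz\Ad(y)D\big)\ .
\end{equation}

If $D_m\neq 0$, then $\sum_j m_j\leq c-1$. In particular $\wt(m)\leq (c-1)/p$, and the $m_j$ are the digits of $\wt(m)$ in base $p$. Distinct such sequences therefore have distinct weights. The set of sequences with $D_m\neq 0$ is stable under truncation. Choosing successively $m_1,m_2,\ldots$ as large as possible, we see that the maximum
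$$\kappa=\kappa(D)=\max\{\wt(m)\mid D_m\neq 0\}$$
exists. We claim that
\begin{equation}\label{norm}
\|\Ad(y)D\|=|x|^{\kappa}\ .
\end{equation}
As $\Omega$ is perfect, the equation for $y$ may be iterated backwards,
$$y=F^{-n}(y)\,\exp(x^{1/p^n}F^{-n}D)\cdots\exp(x^{1/p}F^{-1}D)\ .$$
Hence $\Ad(y)D=\Ad(F^{-n}y)(v_n)$, where
$$v_n=\sum_{m}\frac{x^{\wt(m)}}{m_1!\cdots m_n!}\,D_m\ ,$$
the sum being over all $m=(m_1,\ldots,m_n,0,\ldots)$ with $D_m\neq 0$. The exponents in this sum are distinct, and the $D_m$ lie in $\fg\otimes k$. Thus $\|v_n\|=|x|^\kappa$ for large $n$. The matrix entries of $\Ad(F^{-n}y)^{\pm 1}$ are the $p^n$-th roots of those of $\Ad(y)^{\pm1}$. The norms of these two operators therefore tend to $1$ as $n\to\infty$, and (\ref{norm}) follows.

If $s>1+\kappa$, then $\|\eta\|<1$ by (\ref{eta}) and (\ref{norm}). By Lemma \ref{criterion} we obtain $\nu(Y_D)\leq 1+\kappa$.

For the opposite inequality we may replace $\fg$ by any quotient in which the image of $D$ is non-zero and has the same $\kappa$. So we may assume that no proper quotient has this property. Let $\zeta\neq 0$ be a central element of $\fg$. The image of $D$ modulo $\zeta$ is either zero or has a smaller $\kappa$. Take $s=1+\kappa$. By (\ref{norm}), applied to $\fg$ and to $\fg/\mF_p\zeta$, we can write
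$$h\Ad(y)D=a\zeta+v\ ,\qquad a\in\Omega,\quad |a|=1,\quad \|v\|<1\ .$$
Thus $\eta=\exp(az\zeta)\exp(zv)$. By Lemma \ref{criterion} there is $\xi_0$ with $F(\xi_0)=\xi_0\exp(zv)$.

Suppose that $\nu(Y_D)<s$, and let $\xi$ be a solution of $F(\xi)=\xi\eta$. Then $\xi_1=\xi\xi_0^{-1}$ satisfies $F(\xi_1)=\xi_1\exp(az\zeta)$. Modulo $\zeta$ the point $\xi_1$ is fixed by $F$, so its coordinates lie in $\mF_p$. Hence $\xi_1=\sigma\exp(w\zeta)$ with $\sigma\in G$ and $w\in\Omega\langle z\rangle$, and we find $w^p-w=az$. This forces $|w|\leq 1$. Reducing modulo the maximal ideal of $\mathcal O_\Omega$, we obtain a polynomial $\bar w\in k[z]$ such that $\bar w^p-\bar w$ has degree one, which is absurd. Therefore $\nu(Y_D)\geq 1+\kappa$. \qed

\section{Proof of Theorem \ref{Main}}

We use the Lazard correspondence in the following form, cf. \cite{La}, \cite{K}, Ch.~10. The Campbell-Hausdorff formula defines an equivalence between Lie rings of $p$-power order and class $<p$ and finite $p$-groups of class $<p$. It preserves the underlying sets. Ideals correspond to normal subgroups, the center to the center, and multiplication by an integer to the corresponding power map.

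\medskip
\noindent{\it Proof of Proposition \ref{Converse}:}
Let $\rho:\Pi\to G$ be the surjection defined by $Y$. We argue by induction on $|G|$, the case $G=1$ being clear. Let $\sigma\in G$ be a central element of order $p$, and put $\bar G=G/\langle\sigma\rangle$. By induction, $\bar G=\exp(\bar\fg)$ for a Lie algebra $\bar\fg$ over $\mF_p$, and the induced homomorphism $\bar\rho:\Pi\to\bar G$ is defined by some $Y_{\bar D}$. We will use twice the following observation.

\smallskip
\noindent $(*)$ {\it Let $\fg_0\to\bar\fg$ be a surjection of finite-dimensional Lie algebras over $\mF_p$ of class $<p$. Then $\bar\rho$ lifts to a homomorphism $\rho_0:\Pi\to\exp(\fg_0)$ which is defined by some $Y_{D_0}$ and satisfies $\nu(\rho_0)<2$.}

\smallskip
\noindent Indeed, let $D_0\in\fg_0\otimes k$ be any lift of $\bar D$, and choose a point of $Y_{D_0}$ above the given point of $Y_{\bar D}$. The inequality follows from Proposition \ref{Break}, and is trivial if $D_0=0$.

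We first show that $G$ is killed by $p$. Define $\chi:G\to\mZ/p$ by $\tau^p=\sigma^{\chi(\tau)}$. In the Lie ring $\fg$ of $G$, the ideal $p\fg$ is central, hence $p[\fg,\fg]=0$. The Campbell-Hausdorff formula now shows that $\chi$ is a homomorphism. Suppose that $\chi\neq 0$, and put
$$E=\{(\tau,a)\in G\times\mZ/p^2\mid \chi(\tau)\equiv a \bmod p\}\ .$$
The element $(\sigma,p)\in E$ is central of order $p$, and $(\tau,a)^p=(\sigma,p)^{\chi(\tau)}$. Hence $G_0=E/\langle(\sigma,p)\rangle$ is killed by $p$. It has class $<p$ and maps onto $\bar G$. The natural homomorphism $E\to G\times_{\bar G}G_0$ is injective, and both groups have order $p|G|$. So it is an isomorphism.

Let $\rho_0:\Pi\to G_0$ be as in $(*)$. Then $(\rho,\rho_0)$ defines a homomorphism $\Pi\to E\to\mZ/p^2$ with $\nu<2$. It is surjective, since its reduction modulo $p$ is $\chi\circ\rho$. This contradicts Lemma \ref{bigness}, (i). Thus $\chi=0$, and $\fg$ is a Lie algebra over $\mF_p$.

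Now apply $(*)$ to $\fg_0=\fg$. Since $\rho$ and $\rho_0$ both lift $\bar\rho$, we have $\rho=\rho_0\psi$ for a character $\psi:\Pi\to\langle\sigma\rangle$, and $\nu(\psi)<2$. By Artin-Schreier theory, $\psi$ is defined by an equation $w^p-w=f(x)$, where all exponents occurring in the polynomial $f$ are prime to $p$. If $f\neq 0$, then $\nu(\psi)=\deg f$. Hence $f=\lambda x$ with $\lambda\in k$. Write $\sigma=\exp(\zeta)$ and put $D=D_0+\lambda\zeta$. If $F(y)=y\exp(xD_0)$ and $w^p-w=\lambda x$, then $y'=y\exp(w\zeta)$ satisfies $F(y')=y'\exp(xD)$. It follows that $\rho_0\psi$ is defined by $Y_D$. \qed

\medskip
We turn to the theorem. A homomorphism to the $p$-group $G=\exp(\fg)$ is surjective if and only if its composition with every non-zero character $G\to\mF_p$ is non-zero. These characters are the linear forms $\ell\neq 0$ on $\fg/[\fg,\fg]$. The push-out of $Y_D$ along $\ell$ is the torsor $w^p-w=\ell(D)x$, which is trivial only for $\ell(D)=0$. Hence $Y_D$ is connected if and only if $D$ is generating.

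\smallskip
\noindent{\it Part} (i). Since $2\leq c<p$, we have $|G|\geq 27$. By Proposition \ref{Break} and Lemma \ref{bigness}, (iii), the pair $(X_D,G)$ is a big action. Let $u>0$ and let $\fa$ be an ideal of $\fg$. Then $G^{1+u}\subset\exp(\fa)$ if and only if the torsor attached to $D$ modulo $\fa$ has $\nu<1+u$. By Proposition \ref{Break} this is equivalent to $\fg_D(u)\subset\fa$. Therefore
$$G^{1+u}=\exp(\fg_D(u))\ ,$$
and the formula for the genus follows from (\ref{genus}).

\smallskip
\noindent{\it Part} (ii). Let $(X,G)$ be a big action. Removing the ramification point, we obtain a connected \'etale $G$-torsor $Y$ over $\mA^1$. By Lemma \ref{bigness}, (ii), the group $G$ is non-abelian and $\nu(Y)<2$. Proposition \ref{Converse} gives $Y\simeq Y_D$, and $D$ is generating because $Y$ is connected.

\smallskip
\noindent{\it Part} (iii). An isomorphism of pairs induces an isomorphism of the groups, hence of the Lie algebras. Using it we identify $\fg'$ with $\fg$. It also induces an automorphism $x\mapsto\lambda x+a$ of the quotient $\mA^1$. The pull-back of $Y_D$ under this automorphism is given by $F(y)=y\exp((\lambda x+a)D)$. Let $b\in Y_D(k)$ lie above $a$, so that $F(b)=b\exp(aD)$. Then
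$$F(yb^{-1})=y\exp(\lambda xD)\,b^{-1}=yb^{-1}\exp\big(\lambda x\Ad(b)D\big)\ .$$
Hence the pull-back is isomorphic to the torsor $Y_{\lambda\Ad(b)D}$. This proves that the condition in (iii) is sufficient. As $Y_D(k)$ is stable under $G$, its necessity follows once we show that two torsors $Y_D$ and $Y_{D'}$ over $\mA^1$ can only be isomorphic if $D'\in\Ad(G)D$.

An isomorphism of torsors has the form $y\mapsto y\beta$, where $\beta\in U(k[x])$ satisfies
$$\exp(xD)\,F(\beta)=\beta\exp(xD')\ .$$
We prove $\beta\in G$ by induction on $\dim\fg$, for arbitrary $\fg$ of class $<p$. Let $\zeta\neq 0$ be central in $\fg$. By induction, $\beta=\tau\exp(w\zeta)$ with $\tau\in G$ and $w\in k[x]$. The equation becomes
$$x\Ad(\tau^{-1})D+(w^p-w)\zeta=xD'\ .$$
So $w^p-w$ is a scalar multiple of $x$, which is only possible for $w\in\mF_p$. Hence $\beta\in G$ and $D'=\Ad(\tau^{-1})D$. \qed

\medskip
Corollary \ref{Cor} follows, because $G_2$ is the commutator subgroup of $G$, and because every $p$-group with commutator subgroup $H$ is non-abelian of class at most $n+1<p$.

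\begin{rk}
Proposition \ref{Converse} also gives information on a big action $(X,G)$ of arbitrary class. It applies to the quotient of $G$ by the $p$-th term $\gamma_p(G)$ of the lower central series. Hence all $p$-th powers in $G$ lie in $\gamma_p(G)$. For odd $p$ this sharpens the result of \cite{MR} that they lie in the commutator subgroup.
\end{rk}

\begin{rk}\label{smallest}
Let $p\geq 7$. Let $\fg$ be the Lie algebra with basis $e_1,\ldots,e_6$ whose non-zero brackets $[e_i,e_j]$ with $i<j$ are
$$[e_1,e_2]=e_3,\quad [e_1,e_3]=e_4,\quad [e_1,e_4]=e_5,\quad [e_2,e_5]=e_6,\quad [e_3,e_4]=-e_6\ .$$
It has class $5$, and $[\fg,\fg]$ is the direct sum of the Heisenberg algebra $\langle e_3,e_4,e_6\rangle$ and the line $\langle e_5\rangle$. Let $D$ be generating. For $j=1,\ldots,4$, the element $\ad(F^{-1}D)^jD$ has a non-zero coefficient at $e_{j+2}$. It follows that $\fg_D(u)=\langle e_{j+2},\ldots,e_6\rangle$ for $(j-1)/p<u\leq j/p$. We obtain big actions with
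$$|G|=p^6\ ,\qquad 2g=4p^5-p^4-p^3-p^2-p\ ,$$
for which $G_2$ is non-abelian of order $p^4$. By \cite{MR} no smaller order is possible.
\end{rk}

\section{Groups of class at least $p$}

Here we prove Proposition \ref{Large}. Let $U$ be the algebraic group of upper unitriangular matrices of size $N+1$ whose entries are $2\times 2$ matrices. We index the rows and columns by $0,\ldots,N$. Let $F$ be the $q$-th power Frobenius, so that $G=U(\mF_q)$. The commutator relations between elementary matrices show that $G$ has class $N$, and that its commutator subgroup consists of the matrices whose entries at the places $(j-1,j)$ vanish.

Choose $a\in k$ of degree $4$ over $\mF_q$. Put $a_j=a$ for even $j$ and $a_j=a^2$ for odd $j$. Choose $b_1,\ldots,b_N\in k$ linearly independent over $\mF_{q^4}$. Let $D$ be the matrix with entry
$$b_j\begin{pmatrix}1\\ a_{j-1}\end{pmatrix}\begin{pmatrix}a_j&-1\end{pmatrix}
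=b_j\begin{pmatrix}a_j&-1\\ a^3&-a_{j-1}\end{pmatrix}$$
at the place $(j-1,j)$, for $j=1,\ldots,N$, and with all other entries zero. The product of two consecutive such entries vanishes. Hence $D^2=0$, and $e(x)=1+xD$ is a homomorphism $\mG_a\to U$. Let $Y$ be the $G$-torsor over $\mA^1$ defined by
$$F(y)=y\,(1+xD)\ .$$

\begin{lemma}\label{matrix}
The torsor $Y$ is connected, and $\nu(Y)\leq 1+2/(q-1)$.
\end{lemma}

\begin{proof}
Let $y_1,\ldots,y_{4N}$ be the scalar coordinates of $y$ at the places $(j-1,j)$, and let $d_1,\ldots,d_{4N}$ be the corresponding coordinates of $D$. Then $y_i^q-y_i=d_ix$ on $Y$. By construction the $d_i$ are linearly independent over $\mF_q$. Every non-zero character $G\to\mF_p$ has the form ${\rm Tr}_{\mF_q/\mF_p}(\sum\alpha_iy_i)$ with $\alpha_i\in\mF_q$ not all zero. The push-out of $Y$ along this character is the torsor $w^p-w=(\sum\alpha_id_i)x$, which is non-trivial. Hence $Y$ is connected.

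For a matrix $A$ over $\Omega$, let $|A|$ be the maximum of the absolute values of its scalar entries. Let $y\in U(\Omega)$ be as in \S 2. From $F(y)=y(1+xD)$ and $F(y^{-1})=(1-xD)y^{-1}$ we get $|y^{\pm1}|^q\leq|x|\,|y^{\pm1}|$. Thus $|y^{\pm1}|\leq|x|^{1/(q-1)}$. In Lemma \ref{criterion} we have $\eta=1+hz\,yDy^{-1}$, and therefore
$$\|\eta\|\leq|x|^{1-s+2/(q-1)}\ .$$
It follows that $\nu(Y)<s$ for every rational $s>1+2/(q-1)$.
\end{proof}

Let $X$ be the smooth compactification of $Y$. For $q\geq 5$ we have $\nu(Y)\leq 3/2\leq 2-1/p$. So $(X,G)$ is a big action by Lemma \ref{bigness}, (iii). Moreover (\ref{genus}) gives $2g<2|G|/(q-1)$, which is the asserted inequality.

The matrices in $G$ whose entries lie in $\mF_p\subset M_2(\mF_q)$ form the unitriangular group of size $N+1$ over $\mF_p$. For $N=p$ it contains an element of order $p^2$, while $(y-1)^{p^2}=0$ for all $y\in G$. Hence $G$ has class $p$ and exponent $p^2$ in this case.

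Finally, a $p$-group of order $n>1$ embeds, through its regular representation, in the unitriangular group of size $n$ over $\mF_p$. Take $N=2n-2$ and place this group in the rows and columns of even index. Its entries at the places $(j-1,j)$ vanish, so it lies in the commutator subgroup of $G$, which is $G_2$. \qed

\end{document}
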